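# Sharp step sizes and rates for the stochastic average gradient method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stochastic average gradient method (SAG) converges linearly for every step size $\alpha<2/(2L-\mu)$, and that this threshold is sharp. The best previous linear rate required $\alpha\le 1/(16L)$. We determine the worst-case rate up to absolute constants for all $\alpha\le1/L$, and exactly in a range of parameters. This settles the worst-case form of the step-size conjecture of Le Roux, Schmidt and Bach. We also prove that SAG with importance sampling has rate $1/(\bar L/\mu+\frac32n)$, where $\bar L$ is the average smoothness constant. This can be faster than the previous bound by a factor of order $n$.

## 1. Setting and previous results

Let $n\ge2$ and $g=\frac1n\sum_{i=1}^n f_i$. Each $f_i$ is a convex function on a Euclidean space with $L_i$-Lipschitz gradient, $L_i>0$. The average $g$ is $\mu$-strongly convex with minimizer $x^*$. Put $L=\max_iL_i$, $\bar L=\frac1n\sum_iL_i$ and $\kappa=L/\mu$.

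SAG starts from a point $x^0$ and a table $y_1^0,\dots,y_n^0$. It draws independent indices $i_k$ with $\Pr(i_k=i)=p_i>0$ and sets
$$
y_i^{k+1}=\begin{cases}\nabla f_i(x^k)&i=i_k,\\ y_i^k&i\ne i_k,\end{cases}
\qquad x^{k+1}=x^k-\frac\alpha n\sum_i y_i^{k+1}.
$$
Write $p=\min_ip_i$. We say that SAG has *rate* $\rho$ if its expected error is $O((1-\rho)^k)$.

**Uniform sampling.** Le Roux, Schmidt and Bach [1] proved the rate $1/(8n\kappa)$ for $\alpha=1/(2nL)$. When $n\ge8\kappa$, they proved the rate $1/(8n)$ for $\alpha=1/(2n\mu)$. They conjectured that the steps $1/L$ and $2/(L+n\mu)$ give rates much faster than $1/(8n\kappa)$ in general.

To my knowledge, the best known rate is
$$
\min\Big\{\frac1{16\kappa},\frac1{8n}\Big\}\qquad\text{for }\alpha=\frac1{16L},
$$
which Schmidt, Le Roux and Bach [2] proved with computer assistance. Morin and Giselsson [3] proved convergence for convex problems when $\alpha<1/(2L)$, without a linear rate. Zhu, Heath and Mitra [4] obtained high-probability bounds, with rate of order $1/(n\kappa)$ up to logarithms.

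**Non-uniform sampling.** The paper [2] argues heuristically that importance sampling should replace $L$ by $\bar L$. The follow-up [5] proves this only for a variant of the unbiased method SAGA. For SAGA the rate $1/(4\bar L/\mu+n)$ is known [6, 7]. I know of no such result for SAG.

**Other algorithms.** Accelerated methods attain the order $n+\sqrt{n\kappa}$, which is optimal up to logarithms [8, 9]. This paper, like the theorems of [1], concerns SAG itself. Theorem 3 shows that no constant step size gives SAG the accelerated order.

## 2. New results

**Theorem 1 (arbitrary sampling).** Put $\beta_i=\alpha L_i/n$ and let $0<\rho\le\min\{\alpha\mu,\frac23p\}$. Assume one of the following:

- **(A)** $\beta_i+\frac32\rho\le p_i+\frac12\alpha\mu(p-\rho)$ for all $i$;
- **(B)** $\beta_i\le1$ and $\beta_i+\frac32\rho\le p_i+\frac14\beta_i^2$ for all $i$.

Then, for every $x^0$, every initial table and every $k\ge0$,
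$$
\mathbb E g(x^k)-g(x^*)\le M(1-\rho)^k\big(\|x^0-x^*\|^2+\sigma^2\big).
$$
Here $\sigma^2=\frac1n\sum_i\|y_i^0-\nabla f_i(x^*)\|^2$, and $M$ depends only on $\alpha,\mu,\rho,(L_i),(p_i)$. If (A) holds, $y^0=0$, and the $f_i$ are bounded below, then explicitly
$$
\mathbb E g(x^k)-g(x^*)\le\frac{6}{n\rho}(1-\rho)^k\sum_ip_i\big(f_i(x^0)-\inf f_i\big).\tag{1}
$$

Substitution into (A) gives the following.

**Corollary.**

(a) With uniform sampling, every step $0<\alpha<2/(2L-\mu)$ gives the rate
$$
\min\Big\{\alpha\mu,\ \frac{2-\alpha(2L-\mu)}{n(3+\alpha\mu)}\Big\}.
$$

(b) With $p_i\propto L_i+\frac32n\mu$ and $\alpha=1/(\bar L+\frac32n\mu)$, SAG has rate $1/(\bar L/\mu+\frac32n)$.

(c) With $p_i\propto L_i+\bar L$ and $\alpha=1/(2\bar L)$, SAG has rate $\min\{\mu/(2\bar L),1/(3n)\}$. This choice does not use $\mu$.

For example, (a) with $\alpha=1/(2L)$ gives at least $\min\{1/(2\kappa),1/(3n)\}$. This improves the rate of [2] for all $n$ and $\kappa$.

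The next two theorems concern uniform sampling. Call a table *admissible* if each $y_i$ is the slope of an affine minorant of $f_i$. Every table of gradients is admissible, and so is the zero table when the $f_i$ are bounded below. Define the worst-case rate $r(\alpha)$ by
$$
1-r(\alpha)=\sup\ \limsup_{k\to\infty}\big(\mathbb E\|x^k-x^*\|^2\big)^{1/k}.
$$
The supremum is over all problems with $n$ convex $L$-smooth components and $\mu$-strongly convex average, in any dimension. It includes all $x^0$ and all admissible initial tables.

**Theorem 2 (threshold and order of the rate).** Let $J=\lfloor\min\{n,\kappa\}\rfloor$.

(a) If $\alpha\ge2/(2L-L/J)$, there is a least-squares problem in this class on which, with $y^0=0$, the error $\mathbb E\|x^k-x^*\|^2$ does not tend to zero. If the inequality is strict, the error is unbounded. In particular, the threshold $2/(2L-\mu)$ is exact for every integer $\kappa\le n$.

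(b) For all $n,\kappa$ and $0<\alpha\le1/L$,
$$
\frac R6\le r(\alpha)\le4R,\qquad
R=\min\Big\{\alpha\mu,\ \frac1n\Big(1-\alpha L+\frac1{\min\{n,\kappa\}}\Big)\Big\}.
$$

This answers the conjecture of [1] in the worst case. The step $1/L$ always converges linearly, and
$$
1/r(1/L)=\Theta\big(\kappa+n\min\{n,\kappa\}\big).
$$
This is much better than $n\kappa$ when $\kappa\gg n\gg1$, but is of the same order when $\kappa\le n$. The step $2/(L+n\mu)$ can diverge in mean square whenever $\kappa>n^2/(n-1)$.

**Theorem 3 (sharp constants).**

(a) With the infimum taken over steps for which $r(\alpha)>0$,
$$
\frac\kappa2\Big(1-\frac1{2n}\Big)-n\ \le\ \inf_\alpha\frac1{r(\alpha)}\ \le\ \frac\kappa2+\frac72n.
$$
The step $\alpha=1/(L+7n\mu)$ achieves the upper bound.

(b) Let $\kappa\le n$ be an integer and $0<\alpha\le1/(6n\mu)$. With $p=1/n$, the rate $r(\alpha)$ equals the smallest positive solution $\rho$ of
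$$
\frac\rho{\alpha\mu}=1-\frac\rho2+\frac{1-\rho}{1-n\rho}
-\frac{\rho(2-p-\rho)(\rho-p\alpha\mu)}{2(p-\rho)(2p-\rho+p\alpha\mu)-4p^2\alpha L(1-\rho)}.\tag{2}
$$

Thus the term $16\kappa$ of [2] becomes $\kappa/2$, and the constant $1/2$ is optimal when $\kappa\gg n\gg1$.

## 3. Three drift formulas

We regard the table as a family of affine minorants, as in SDCA and MISO [10, 11]. We also evaluate $g$ at the previous iterate, a device from [1]. The key step is to bound the sampling noise by the gaps between the $f_i$ and these minorants.

Translate so that $x^*=0$. Subtract from each $f_i$ its tangent at $x^*$, and subtract $\nabla f_i(x^*)$ from $y_i$. This leaves the iteration unchanged because $\sum_i\nabla f_i(x^*)=0$. Now $f_i\ge f_i(0)=0$.

A *state* consists of $x$ and affine functions $\ell_i(z)=\langle y_i,z\rangle-C_i$. When $i$ is sampled, $\ell_i$ becomes the tangent of $f_i$ at $x$. Except in §4.4, states are *admissible*, meaning $\ell_i\le f_i$. Then $C_i\ge0$ and
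$$
\frac1{2L_i}\|\nabla f_i(z)-y_i\|^2\le f_i(z)-\ell_i(z)\qquad\text{for all }z.\tag{3}
$$
To see (3), take a gradient step of size $1/L_i$ on the nonnegative $L_i$-smooth function $f_i-\ell_i$.

Write $\operatorname{Av}=\frac1n\sum_i$, and set $v=\operatorname{Av}y_i$ and $w=x+\alpha v$. Along the iteration, $w^{k+1}=x^k$. Define the nonnegative quantities
$$
X=\frac{\|x\|^2}{2\alpha},\quad \hat X=\frac{\|w\|^2}{2\alpha},\quad K=\frac\alpha2\|v\|^2,\quad F=g(x),\quad \hat F=g(w),
$$
$$
G_i=f_i(x)-\ell_i(x),\qquad H_i=f_i(w)-\ell_i(w),\qquad N_i=\frac{\|\nabla f_i(x)-y_i\|^2}{2L_i},
$$
$$
B_i=\langle\nabla f_i(x),x\rangle-f_i(x),\qquad
D_i=f_i(w)-f_i(x)-\langle\nabla f_i(x),w-x\rangle.
$$
The letters $B,C,D,G,H$ denote averages over $i$. Subscripts $0,j,k$ denote time. Put $m=\alpha\mu$. Strong convexity and (3) give
$$
F\ge mX,\quad B\ge mX,\quad \hat F\ge m\hat X,\quad D\ge mK,\quad N_i\le G_i.\tag{4}
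$$
Evaluating $\operatorname{Av}\ell_i$ at $x$ and at $w$ gives
$$
F-G=\langle v,x\rangle-C,\qquad \hat F-H=\langle v,w\rangle-C=F-G+2K.\tag{5}
$$

For $0\le\rho<p$, put $s=1-\rho$, $d_i=p_i-\rho$ and $\eta=\rho-pm$. For a function $Z$ of the state, let $Z^+$ be its value after one iteration, and set
$$
\Delta Z=\mathbb E[Z^+\mid\text{state}]-sZ.
$$
All our Lyapunov functions are built from
$$
T=sK+\operatorname{Av}p_iH_i,\qquad V=\hat F-H,\qquad U=\hat X-\operatorname{Av}\frac{s}{d_i}C_i.
$$

**Lemma 1.** We have
$$
\Delta V=\rho F-2sK+\operatorname{Av}d_iG_i,\tag{6}
$$
$$
\Delta U=\rho X-s(F-G+K)-\operatorname{Av}\frac{sp_i}{d_i}B_i,\tag{7}
$$
$$
\Delta T\le s\eta K-\operatorname{Av}p_i(d_i-s\beta_i)G_i.\tag{8}
$$
Equality holds in (8) if sampling is uniform, $D=mK$, and $N_i=G_i$ for all $i$.

*Proof.* Expectations in this proof are conditional on the state. Since $w^+=x$,
$$
\hat X^+=X,\quad \hat F^+=F,\quad \mathbb EH_i^+=(1-p_i)G_i,\quad \mathbb EC_i^+=(1-p_i)C_i+p_iB_i.
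$$
Together with (5), these give (6). They also give
$$
\Delta U=X-s(\hat X-C)-\operatorname{Av}\frac{sp_i}{d_i}B_i.
$$
Since $\hat X=X+\langle v,x\rangle+K$, (5) yields $\hat X-C=X+K+F-G$. This proves (7).

If $i$ is sampled, then $v^+=v+(\nabla f_i(x)-y_i)/n$. Moreover,
$$
\alpha\langle v,\nabla f_i(x)-y_i\rangle=\langle w-x,\nabla f_i(x)-y_i\rangle=H_i-G_i-D_i.
$$
Expanding the square therefore gives
$$
\mathbb EK^+=K+\operatorname{Av}p_i(H_i-G_i-D_i+\beta_iN_i).\tag{9}
$$
Hence $\Delta T=s\rho K-\operatorname{Av}p_i(d_iG_i+sD_i-s\beta_iN_i)$. Now use $\operatorname{Av}p_iD_i\ge pmK$ and $N_i\le G_i$. ∎

## 4. Proof of Theorem 1

The assumptions give $s\ge\frac23>p$ and $d_i\ge\rho/2$. Since $sp_i\ge d_i$ and $\rho X\le B$, (7) implies
$$
\Delta U\le-s(F-G).\tag{10}
$$
We construct $\Phi$ such that
$$
\Delta\Phi\le0,\qquad \Phi\ge\frac\rho3\hat F.\tag{11}
$$
For admissible initial states, this proves
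$$
\mathbb Eg(x^k)=\mathbb E\hat F_{k+1}\le\frac3\rho s^{k+1}\Phi_0.\tag{12}
$$

### 4.1 Two estimates

By strong convexity and (3),
$$
m\hat F\le\frac\alpha2\|\nabla g(w)\|^2
\le\alpha\|v\|^2+\alpha\operatorname{Av}\|\nabla f_i(w)-y_i\|^2
\le2K+2n\operatorname{Av}\beta_iH_i.
$$
As $p\le1/n$ and $p\le s$, it follows that
$$
\tfrac12pm\hat F\le sK+\operatorname{Av}\beta_iH_i.\tag{13}
$$

Next let $\Phi^\circ=T+\frac\rho2V+\frac{\rho^2}{2s}U$. We have $U\ge\hat X-(2s/\rho)C$ and $C=\langle v,w\rangle-V$. Completing a square gives
$$
\Phi^\circ\ge\frac{\|s\alpha v-\rho w\|^2}{2s\alpha}
+\operatorname{Av}\big(p_i-\tfrac32\rho\big)H_i+\tfrac32\rho\hat F-\frac{\rho^2}{2s}\hat X
\ \ge\ \tfrac34\rho\hat F.\tag{14}
$$
The last step uses $p_i\ge\frac32\rho$, $\rho\hat X\le\hat F$ and $s\ge\frac23$.

### 4.2 Condition (A)

Condition (A) is equivalent to
$$
d_i-\beta_i-\eta/2\ge m\rho/2\qquad\text{for all }i.\tag{15}
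$$

*Case $\eta\ge0$.* Take $\Phi=T+\frac\eta2V+\frac{\rho\eta}{2s}U$. When we combine (6), (8) and (10), the terms in $K$ and $F$ cancel. Thus
$$
\Delta\Phi\le-\operatorname{Av}p_i(d_i-\beta_i-\eta/2)G_i\le0.
$$
By (15), $\beta_i\le p_i$, so (13) gives $T\ge\frac12pm\hat F$. With $t=pm/\rho\in(0,1]$,
$$
\Phi=tT+(1-t)\Phi^\circ\ge\big(\tfrac12t^2+\tfrac34(1-t)\big)\rho\hat F\ge\tfrac13\rho\hat F.
$$

*Case $\eta<0$.* Take $\Phi=T+\frac\eta2V$. By (6) and (8),
$$
\Delta\Phi\le\tfrac12\rho\eta F-\operatorname{Av}\big[p_i(d_i-\beta_i-\eta/2)+\tfrac12\rho\eta\big]G_i.
$$
By (15), each bracket is at least $\rho(pm+\eta)/2=\rho^2/2$, so $\Delta\Phi\le0$. By (13) and (15),
$$
\Phi\ge\tfrac12\rho\hat F+\operatorname{Av}(p_i-\beta_i-\eta/2)H_i\ge\tfrac12\rho\hat F.
$$
This proves (11) in both cases.

To obtain (1), start with $\ell_i\equiv\inf f_i$ before normalization. Initially $v=0$ and $H_i=f_i(x^0)-\inf f_i$ for the original $f_i$. Also $V=-C\le0$, so $\hat F\le H$ and $-H\le V\le0$. Summing (A) over $i$ gives $m\le\alpha\bar L\le1+m/2$, so $m\le2$. In either case, therefore,
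$$
\Phi_0\le\operatorname{Av}p_iH_i+\max\{\tfrac34\rho,\tfrac12pm\}H\le2\operatorname{Av}p_iH_i.
$$
Now (12) gives (1).

### 4.3 Condition (B)

Put $\theta_i=\beta_i/2$. Applying (3) to the tangent at $x$ gives $\|\nabla f_i(x)-\nabla f_i(w)\|^2\le2L_iD_i$. Combine this with (3) at $w$ and the inequality $\|a+b\|^2\le\|a\|^2/\theta_i+\|b\|^2/(1-\theta_i)$. We obtain
$$
\theta_iN_i\le D_i+\frac{\theta_i}{1-\theta_i}H_i.
$$
Use this for one half of the term $\beta_iN_i$ in (9), and use $N_i\le G_i$ for the other half. With $\tilde p_i=p_i/(1-\theta_i)$ and $\tilde\beta_i=\beta_i-\beta_i^2/4$, the result is
$$
\mathbb EK^+\le K+\operatorname{Av}\tilde p_i\big(H_i-(1-\tilde\beta_i)G_i\big).
$$
Hence $\tilde T=sK+\operatorname{Av}\tilde p_iH_i$ satisfies, by (B),
$$
\Delta\tilde T\le s\rho K-\operatorname{Av}\tilde p_i(d_i-s\tilde\beta_i)G_i
\le s\rho K-\tfrac\rho2\operatorname{Av}p_iG_i.
$$
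Take $\Phi=\tilde T+\frac\rho2V+\frac{\rho^2}{2s}U$. Then $\Delta\Phi\le0$ by (6) and (10). Also $\Phi\ge\Phi^\circ$, so (14) completes the proof of (11).

### 4.4 Arbitrary initial tables

In normalized coordinates, initialize $C_i=\|y_i^0\|^2/(2L_i)\ge0$. For $u=\nabla f_i(z)$ we have $\|u\|^2\le2L_if_i(z)$ and $\|u\|\le L_i\|z\|$. Therefore
$$
\frac{\|u-y_i^0\|^2}{2L_i}\le f_i(z)-\ell_i(z)+\langle y_i^0,z-u/L_i\rangle
\le f_i(z)-\ell_i(z)+2\|y_i^0\|\|z\|.
$$
So (3) holds with this additive error until $i$ is first sampled, and without error afterwards. Put
$$
S_k=\operatorname{Av}\big(\mathbf 1_{i\notin\{i_0,\dots,i_{k-1}\}}\|y_i^0\|\big).
$$
By Jensen's inequality, $\mathbb ES_k^2\le(1-p)^k\sigma^2$.

The proof of (11) used admissibility only through $C_i\ge0$ and through (3) at $x$ and $w$, which includes $G_i,H_i\ge0$. Each use was linear, with a coefficient depending only on the parameters. The lower bound on $\Phi$ used (3) only at $w$. Hence, for a constant $c$ depending only on the parameters,
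$$
(\Delta\Phi)_k\le cS_k(\|w^k\|+\|w^{k+1}\|),\qquad
\tfrac\rho3\hat F_k\le\Phi_k+cS_k\|w^k\|.
$$
Let $Z_k=\max_{j\le k}s^{-j}\mathbb E\|w^j\|^2$. Iterate the first inequality, apply the second, and use Cauchy–Schwarz. This gives
$$
\frac{\rho\mu}6Z_k\le|\Phi_0|+3c\sigma\sqrt{Z_k}\sum_{j\ge0}\Big(\frac{1-p}{s}\Big)^{j/2}.
$$
The series converges because $\rho<p$. Thus $Z_k=O(|\Phi_0|+\sigma^2)$ uniformly in $k$. Finally, $|\Phi_0|=O(\|x^0\|^2+\sigma^2)$ and $g(x^k)\le\frac L2\|w^{k+1}\|^2$. ∎

## 5. Proof of Theorem 2

From now on, sampling is uniform and we take all $L_i=L$. Write
$$
q=1-p,\qquad d=p-\rho=s-q,\qquad \gamma=\alpha L,\qquad \beta=p\gamma,\qquad \delta=1-\gamma+m/2.
$$
Using $d-ps=-\rho q$, we have the identity
$$
Q:=2p(d-s\beta)-\eta d=2p^2\delta s-\rho\,[d+pq(2+m)].\tag{16}
$$
Let $\Psi=X+K+G$. The letter $c$ denotes constants independent of time and of the state.

**Lemma 2.** On admissible states, $|T|,|U|,|V|\le c\Psi$. Along every run,
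$$
\mathbb E\Psi_k\le c\Big(q^k\Psi_0+\sum_{j=0}^kq^{k-j}\mathbb EX_j\Big).
$$

*Proof.* We have $\hat X\le2X+2K$, $F\le\gamma X$, $\hat F\le\gamma\hat X$ and $|\langle v,x\rangle|\le X+K$. By (5), $C$ and $H$ are then at most $c\Psi$. This proves the first claim.

For the second, use $K_k\le2X_k+2X_{k-1}$ for $k\ge1$, and $G\le F+C+X+K$. Since $B\le\gamma X$, we also have $\mathbb EC_{k+1}\le q\,\mathbb EC_k+p\gamma\,\mathbb EX_k$. Iterating this proves the claim. ∎

### 5.1 A scalar example

Take $f_i(x)=\mu x^2/2$, $y^0=0$ and $x^0\ne0$. The means $a_k=\mathbb Ex^k$ satisfy
$$
a_{k+1}=(1+q-pm)a_k-qa_{k-1},\qquad a_{-1}=a_0.
$$
Since $1$ is not a characteristic root, the solution is not a single geometric sequence. So $\limsup|a_k|^{1/k}$ is the largest modulus of a root. The roots have product $q$, and $\mathbb E(x^k)^2\ge a_k^2$. Hence $r(\alpha)\le p$.

The number $1-t$ is a root exactly when $t^2-p(1+m)t+pm=0$. If $m\le p/4$, this polynomial changes sign on $(0,2m)$. Its root there satisfies
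$$
t=\frac m{1+m-nt}\le\frac m{1-2nm},
$$
and $r(\alpha)\le2t$. Using $r(\alpha)\le p$ when $m>p/4$, we conclude that for every $\alpha>0$,
$$
r(\alpha)\le4m,\qquad\text{and}\qquad \frac1{r(\alpha)}\ge\frac1{2m}-n\quad\text{if }r(\alpha)>0.\tag{17}
$$

### 5.2 An example with equality in Lemma 1

We use a harmonic tight frame. Let $\zeta$ be a primitive $n$th root of unity. In $\mathbb C^J\cong\mathbb R^{2J}$, let $P_i$ be the orthogonal projection onto the complex line through $(1,\zeta^i,\dots,\zeta^{(J-1)i})$. Since $J\le n$, we have $\operatorname{Av}P_i=I/J$. Take
$$
f_i(x)=\tfrac L2\|P_ix\|^2,\qquad x^0\ne0,\qquad \ell_i=0\ \text{ initially}.
$$
Then $g(x)=\frac L{2J}\|x\|^2$. The problem belongs to our class because $L/J\ge\mu$. In this subsection, $m,\eta,\delta,Q$ are computed with $L/J$ in place of $\mu$.

Each $\ell_i$ is always a tangent at some point $z_i$, so $N_i=G_i=\frac L2\|P_i(x-z_i)\|^2$. Also $F=B=mX$ and $D=mK$. Thus (6)–(8) are all equalities. Initially,
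$$
T_0=pmX_0,\qquad V_0=0,\qquad U_0=X_0.
$$

**Criterion.** Suppose $0<\rho<p$, and a linear combination $\Phi$ of $T,U,V$ satisfies $\Phi_0>0$ and $\Delta\Phi\ge0$ along this run. Then $r(\alpha)\le\rho$.

Indeed, $\mathbb E\Phi_k\ge s^k\Phi_0$. If $\limsup(\mathbb EX_k)^{1/k}<s$, Lemma 2 would give $\mathbb E|\Phi_k|=o(s^k)$, a contradiction.

*Proof of Theorem 2(a).* The hypothesis is $\delta\le0$. Take $\rho=0$ and $\Phi=T-\frac12pmV$. Then
$$
\Delta\Phi=-p^2\delta G\ge0,
$$
so $\mathbb E\Phi_k\ge\Phi_0>0$. By Lemma 2, $\mathbb EX_k$ does not tend to zero.

Now suppose that $\delta<0$ and $\mathbb EX_k$ is bounded. Then $\mathbb E\Phi_k$ and $\mathbb EV_k$ are bounded. Summing the last display gives $\sum_k\mathbb EG_k<\infty$. Summing $\Delta V=pG-2K$ then gives $\sum_k\mathbb EK_k<\infty$. Also $\mathbb EH_{k+1}=q\,\mathbb EG_k\to0$. Since $\Phi\le K+p(1+m/2)H$, this contradicts $\mathbb E\Phi_k\ge\Phi_0>0$. ∎

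*Upper bound in Theorem 2(b).* Here $0<\delta<1$ and $\beta\le\frac12$. Take $\rho=p\delta$. Direct substitution gives
$$
Q=\rho\,[(2p-1)d-pqm]\le0,\qquad d-s\beta-\eta/2=\rho(\beta-\tfrac12)\le0.
$$
If $\eta\ge0$, take $\Phi=T+\frac\eta2V$. Then $\Phi_0>0$ and $\Delta\Phi=\frac12\rho\eta F-\frac12QG\ge0$.

If $\eta<0$, take $\Phi=T+\frac\eta2V+\frac{\rho\eta}{2s}U$. Then
$$
\Delta\Phi=-p(d-s\beta-\eta/2)G-\frac{\rho\eta}2K+\frac{\rho\eta}{2s}\Big(\rho-\frac{mps}d\Big)X\ge0,
$$
because $\rho<pm\le mps/d$. Also $\Phi_0=(pm+\frac{\rho\eta}{2s})X_0>0$, because $|\eta|<pm$ and $\rho<2s$.

The criterion now gives
$$
r(\alpha)\le p\Big(1-\gamma+\frac\gamma{2J}\Big)\le p\Big(1-\gamma+\frac1{\min\{n,\kappa\}}\Big).
$$
Together with (17), this proves $r(\alpha)\le4R$.

### 5.3 Lower bound in Theorem 2(b)

We return to the original $\mu$. If $\kappa\le n$, apply Corollary (a). Since $m\le1$ and $2\delta\ge1-\gamma+1/\kappa$, it gives $r(\alpha)\ge R/4$.

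If $\kappa>n$, apply Theorem 1 under (B) with
$$
\rho=\min\{m,\ \tfrac23p(1-\gamma+p\gamma^2/4)\}.
$$
Since $4(1-\gamma)+p\gamma^2\ge1-\gamma+p$, this gives $r(\alpha)\ge R/6$. ∎

## 6. Proof of Theorem 3

For $0\le\rho<p$ with $Q>0$, define
$$
\Lambda=\frac{s+q}Q,\qquad \tau=1-\frac\rho2-\frac{\Lambda\rho\eta}2,\qquad \psi=m\Big(\tau+\frac{ps}d\Big)-\rho,
$$
and set $\Phi=U+\Lambda T+\frac12(\Lambda\eta-1)V$. When we combine (6)–(8), the coefficients of $K$ and $G$ vanish. So, if $\tau\ge0$,
$$
\Delta\Phi\le\rho X-\tau F-\frac{ps}dB\le-\psi X.\tag{18}
$$
This $\Phi$ is not visibly nonnegative. We handle that by continuation in $\rho$.

**Lemma 3.** Suppose $\delta>0$, $0<\bar\rho<p$, and $Q,\tau,\psi$ are positive for all $\rho\in(0,\bar\rho)$. Then $r(\alpha)\ge\bar\rho$.

*Proof.* Fix a problem. Let $\rho$ be the supremum of those $\rho'\in[0,1)$ for which some $c$ satisfies
$$
\mathbb E\Psi_k\le c(1-\rho')^k\Psi_0
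$$
for all $k$ and all admissible initial states. By (12), at the rate of Corollary (a), and by Lemma 2, we have $\rho>0$. Suppose that $\rho<\bar\rho$.

At this $\rho$, consider $\Phi'=U+\Lambda'T+aV$, where $a=\frac12(\Lambda'\eta-1)+b$. In the bound on $\Delta\Phi'$ from Lemma 1, the coefficients of $K$ and $G$ are
$$
-2sb\qquad\text{and}\qquad\tfrac12(s+q-\Lambda'Q)+bd.
$$
Choose $\Lambda'$ slightly larger than $\Lambda$, and then $b>0$ small. Both coefficients are then negative. Since $\tau,\psi>0$, the coefficient of $F$ and the final coefficient of $X$ in (18) remain negative. Thus, for some $\varepsilon>0$,
$$
\Delta\Phi'\le-\varepsilon\Psi.\tag{19}
$$
Keep $\Lambda'$ and $a$ fixed. By continuity these coefficients remain negative when $T$, $U$ and $\Delta$ are formed with any $\rho'$ near $\rho$.

For such $\rho'<\rho$, the sequence $(1-\rho')^{-k}\mathbb E\Phi'_k$ is nonincreasing. It tends to zero by Lemma 2 and the definition of $\rho$. Hence $\Phi'\ge0$ at every admissible state. Letting $\rho'\uparrow\rho$ shows that $\Phi'\ge0$ at $\rho$ as well.

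Now (19) gives $\varepsilon\Psi\le s\Phi'$, while Lemma 2 gives $\Phi'\le c\Psi$. So $\Phi'$ is comparable to $\Psi$, and by (19) it contracts in expectation by the factor $s-\varepsilon/c<1-\rho$. This contradicts the definition of $\rho$. ∎

*Proof of Theorem 3(a).* Let $\alpha=1/(L+7n\mu)$, so that $p(1-\gamma)=7m$. Let $0<\rho<2m$, and note that $2m<2p/7$. From (16), $d\le ps$ and $q\le s$, we get
$$
Q\ge ps\,[2p\delta-\rho(3+m)]\ge ps\,[2p(1-\gamma)-3\rho]\ge4ps\rho.
$$
Since $\eta\le\rho$ and $s+q\le2s$, it follows that $\tau\ge1-\rho/2-n\rho/4>0$. Also
$$
ps/d=1+\rho q/d\ge1+(n-1)\rho.
$$
As $n\ge2$, these give $\tau+ps/d\ge2$, so $\psi\ge2m-\rho>0$. Lemma 3 yields $r(\alpha)\ge2m=2/(\kappa+7n)$.

The lower bound is trivial if $\kappa<n$. If $\kappa\ge n$ and $r(\alpha)>0$, Theorem 2(a) gives $\alpha<2/(2L-L/n)$. Substituting this into (17) completes the proof. ∎

*Proof of Theorem 3(b).* Here $m\le p/6$ and $\gamma=\kappa m\le\frac16$. For $0\le\rho\le p/2$,
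$$
Q\ge d(2p-\rho)-2p^2\gamma\ge\tfrac5{12}p^2,\qquad
\tau\ge1-\frac\rho2-\frac{\rho^2}Q\ge1-\frac18-\frac35>0.
$$
We have $\psi(0)=2m>0$. At $\rho=p/2$ we have $\eta>0$, $\tau<1$ and $ps/d<2$, so $\psi(p/2)<3m-p/2\le0$.

Thus $\psi$ has a smallest positive zero $\rho_*<p/2$. The equation $\psi=0$ is exactly (2). Lemma 3 gives $r(\alpha)\ge\rho_*$.

Conversely, $J=\kappa$, so both inequalities in (18) are equalities on the example of §5.2. At $\rho=\rho_*$ we obtain $\Delta\Phi=0$ and $\Phi_0=(1+\Lambda pm)X_0>0$. The criterion gives $r(\alpha)\le\rho_*$. ∎

## 7. What remains open

When $\kappa$ is not an integer at most $n$, the stability threshold is located only between $2/(2L-\mu)$ and $2/(2L-L/J)$. When $n\gg\kappa$, §5.1 and Corollary (b) with all $L_i=L$ give $n\le\inf_\alpha1/r(\alpha)\le\frac32n+\kappa$, and the exact constant is open. The negative results concern mean-square error, the criterion used in [1]. They do not assert almost-sure divergence.
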